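\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\Rset{{\mathbb R}}
\def\Zset{{\mathbb Z}}
\def\Bscr{{\cal B}}
\def\Cscr{{\cal C}}
\def\Wscr{{\cal W}}
\def\eps{\epsilon}
\begin{document}

\begin{center}
{\Large\bf Wild bases of Pl\"ucker functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy conjectured that every basis of tropical
Pl\"ucker functions is obtained from the standard one by mutations. We
disprove the corresponding statement for positive algebraic Pl\"ucker
functions. In matrix terms, for all $p,q\ge4$ we find $pq$ minors that map the
totally positive $p\times q$ matrices bijectively onto the positive orthant
and do not form a cluster. Tropically, arbitrary values on the same
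collections extend to a Pl\"ucker function, and the extension is unique outside
finitely many hyperplanes. It becomes unique everywhere when four vertices of
the hyper-simplex $\Delta^4_8$ are deleted, and we show that recognizing
tropical bases on positroids is coNP-hard. On the other hand, we prove the
conjecture for all three-dimensional boxes, that is, for the octahedron
recurrence. The exact tropical conjecture for Boolean cubes is not settled
here.

\medskip
{\em Keywords}\,: Pl\"ucker relation, total positivity, weak separation,
positroid, octahedron recurrence

\medskip
{\em AMS Subject Classification}\, 05E99, 15B48, 13F60, 14T15
\end{quote}

\section{Introduction}\label{sec:intr}

A real matrix is {\em totally positive} if all its minors are positive. Such a
$p\times q$ matrix can be specified by assigning arbitrary positive values to
$pq$ well chosen minors. The known choices come from wiring diagrams or plabic
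graphs, and they are linked by exchanges along three-term Pl\"ucker relations.
This paper concerns the question of whether other choices exist.

We use the setting of~\cite{DKK1}. A {\em truncated box} is a set
$B=\{x\in\Zset^n\colon 0\le x\le a,\ m\le x_1+\ldots+x_n\le m'\}$, and it is a
{\em slice} if $m=m'$. The main examples are the Boolean cube $2^{[n]}$ and the
hyper-simplex $\Delta^m_n=\{X\subseteq[n]\colon|X|=m\}$, where
$[n]=\{1,\ldots,n\}$. Write $xi$ for the sum of $x$ and the $i$th unit vector.
A {\em positive Pl\"ucker function} is a function $g:B\to\Rset_{>0}$ such that
\begin{align}
 g(xik)g(xj)&=g(xij)g(xk)+g(xi)g(xjk), \label{eq:P3}\\
 g(xik)g(xj\ell)&=g(xij)g(xk\ell)+g(xi\ell)g(xjk) \label{eq:P4}
\end{align}
for $i<j<k$, respectively $i<j<k<\ell$, whenever all arguments lie in $B$. A
{\em tropical Pl\"ucker function}, or {\em TP-function}, is a function
$f:B\to\Rset$ satisfying the same relations with $(\times,+)$ replaced by
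$(+,\max)$.

\smallskip
{\bf Definition.} A subset $\Bscr\subseteq B$ is a {\em positive basis} if each
function $\Bscr\to\Rset_{>0}$ has exactly one extension to a positive Pl\"ucker
function. It is a {\em TP-basis} if each function $\Bscr\to\Rset$ has exactly
one extension to a TP-function.

\smallskip
Suppose that a basis contains the four arguments on the right
of~\eqref{eq:P3} or~\eqref{eq:P4} and one argument on the left. Exchanging the
latter for the other argument on the left gives a basis again; this is a {\em
mutation}. Danilov, Karzanov and Koshevoy~\cite{DKK1} constructed a {\em
standard} TP-basis for every truncated box. For cubes and hyper-simplexes it is
also a positive basis~\cite{BFZ,Po,Sc}. Following~\cite{DKK2}, we call a basis
{\em semi-normal} if mutations connect it to the standard one, and {\em wild}
otherwise. It was asked in~\cite{DKK1} whether some box has a wild TP-basis,
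and which subsets can be completed to a TP-basis. In~\cite{DKK2} it was
conjectured that cubes have no wild TP-bases.

The semi-normal bases are well understood. Two sets are {\em weakly
separated}~\cite{LZ} if they can be named $X,Y$ so that $|X|\le|Y|$ and no
element of $X-Y$ lies between two elements of $Y-X$. We will use the following
result of~\cite{DKK2,DKK3,OPS}:
\begin{equation}\label{eq:ws}
\parbox{0.85\textwidth}{the semi-normal bases of a cube or a hyper-simplex are
precisely its inclusion-wise maximal collections of pairwise weakly separated
sets.}
\end{equation}
For a hyper-simplex, these are also the clusters of the Grassmannian that
consist of Pl\"ucker coordinates~\cite{Sc,OPS}. They include the systems of
chamber minors of Berenstein, Fomin and Zelevinsky~\cite{BFZ,FZ1,FZ2}. To our
knowledge, no other positive basis has been found before. Our main result is
that other ones exist.

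\medskip\noindent
{\bf Theorem A} {\em Every hyper-simplex $\Delta^m_n$ with $4\le m\le n-4$ and
every cube $2^{[n]}$ with $n\ge7$ has a wild positive basis. For $\Delta^4_8$
one can take}
\begin{align*}
\Wscr=\{&1234,\ 2345,\ 3456,\ 4567,\ 5678,\ 1678,\ 1278,\ 1238,\ 1256,\\
 &1268,\ 1235,\ 2456,\ 1567,\ 1468,\ 1358,\ 2458,\ 1457\}.
\end{align*}

To illustrate this, recall that the positive Pl\"ucker functions on
$\Delta^p_{p+q}$ with $g([p])=1$ correspond to the totally positive
$p\times q$ matrices~\cite{Po}. Here $g(X)$ is the minor with rows $p+1-i$ for
$i\in[p]-X$ and columns $j-p$ for $j\in X-[p]$. Write $[R|C]$ for the minor
with row set $R$ and column set $C$. Then there is exactly one totally positive
$4\times4$ matrix with any prescribed positive values of
\begin{gather*}
[1|1],\ [1|4],\ [4|1],\quad [12|12],\ [12|24],\ [12|34],\ [24|12],\ [34|12],\\
[13|14],\ [23|13],\ [23|24],\ [24|14],\\
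[123|123],\ [123|234],\ [234|123],\quad [1234|1234].
\end{gather*}
This matrix need not be rational when the values are integers. Let
$[23|24]=[24|14]=2$ and let the other fourteen values be 1. We will see that
the ratio $[123|124]/[23|12]$ is then a root of the irreducible polynomial
$2\rho^3-\rho^2-\rho-4$.

The proof of Theorem~A has two stages. We first compare $\Wscr$ with a
semi-normal basis that differs from it in four members, and obtain a map of the
positive orthant in $\Rset^4$ to itself. Then we show that this map is proper
and has nonzero Jacobian. Passing to the tropical limit gives the following.

\medskip\noindent
{\bf Theorem B} {\em Let $\Bscr$ be one of the wild positive bases constructed
for Theorem~A. Every vector in $\Rset^\Bscr$ extends to a TP-function. The
extension is unique for all vectors outside a finite union of hyperplanes.}

\medskip
Uniqueness does fail for some vectors (see Remark~1). So these collections are
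not TP-bases, and we neither prove nor disprove the conjecture of~\cite{DKK2}
as it is stated. Theorem~B shows that a proof of it would have to use
uniqueness on a set of measure zero.

A second group of results concerns exact TP-bases. A {\em positroid} is the set
$M\subseteq\Delta^m_n$ of nonzero maximal minors of a real $m\times n$ matrix
of rank $m$ whose maximal minors are nonnegative~\cite{Po}. A TP-function on
$M$ is a function $M\to\Rset$ that satisfies the tropical relations when it is
extended by $-\infty$ outside $M$. TP-bases are defined as before.

\medskip\noindent
{\bf Theorem C} {\em There are explicit positroids $M_m\subset\Delta^m_{2m}$,
$m\ge4$, with $M_4=\Delta^4_8-\{1234,3456,5678,1278\}$, such that:

{\rm(i)} $\Wscr\cap M_4$ is a TP-basis for $M_4$. It is not weakly separated,
and integer values on it can have a non-integer extension.

{\rm(ii)} Given $m$ and $\Bscr\subseteq M_m$, it is coNP-hard to decide whether
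$\Bscr$ is a TP-basis, and also whether $\Bscr$ is contained in one.}

\medskip
Thus, unless NP${}={}$coNP, the TP-bases of positroids have no description that
can be verified in polynomial time, as weak separation can. In contrast, the
question of~\cite{DKK1} has the expected answer in dimension three, for boxes
of any size.

\medskip\noindent
{\bf Theorem D} {\em A truncated box in $\Zset^3$ or a slice in $\Zset^4$ has
no wild TP-basis.}

\medskip
On these domains the relations form the tropical octahedron recurrence. It is
well known that initial data for it can be placed on a stepped
surface~\cite{Sp,DF}. Theorem~D says that no other sets are suitable.

Theorem~A is proved in Sections~\ref{sec:red} and~\ref{sec:bij}, and Theorem~B
in Section~\ref{sec:trop}. Section~\ref{sec:pos} deals with positroids, and
Section~\ref{sec:oct} with the octahedron recurrence.

\section{Reduction to four variables}\label{sec:red}

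Put $C:=1256$ and name 28 more members of $\Delta^4_8$ as in the table. The
index $i$ is taken modulo 4.
\[
\begin{array}{c|ccccccc}
i&G_i&H_i&E_i&Y_i&Y'_i&Z_i&Q_i\\ \hline
1&1234&1238&1268&1456&2567&1246&1468\\
2&3456&2345&1235&1568&1267&1356&1358\\
3&5678&4567&2456&1258&1236&2568&2458\\
4&1278&1678&1567&1245&2356&1257&1457
\end{array}
\]
Then $\Wscr$ consists of $C$ and all $G_i,H_i,E_i,Q_i$. It is not weakly
separated, because of the pair $1256,1457$. Let $\Cscr$ consist of $C$ and all
$G_i,H_i,E_i,Y_i$.

\begin{lemma}\label{lm:ws}
The collection $\Cscr$ is weakly separated.
\end{lemma}
\begin{proof}
Sets $X,Y$ of equal size are weakly separated if and only if a chord of the
circle $1,\ldots,8$ separates $X-Y$ from $Y-X$. This holds if one of them is a
cyclic interval, as $G_i$ and $H_i$ are. It also holds if $|X-Y|=1$. There
remain sixteen pairs, all among the $E_i$ and $Y_i$. Their differences are
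\begin{gather*}
68|35,\quad 18|45,\quad 28|57,\quad 13|46,\quad 23|67,\quad 24|17,\quad
46|28,\quad 68|24,\\
45|28,\quad 46|23,\quad 68|23,\quad 18|24,\quad 18|46,\quad 28|67,\quad
45|68,\quad 24|67,
\end{gather*}
and none of these interlaces.
\end{proof}

\begin{lemma}\label{lm:formula}
For a positive Pl\"ucker function $g$ on $\Delta^4_8$, put
\[
y_i:=g(Y_i),\qquad \eps_i:=\frac{g(C)g(G_i)}{g(E_i)g(E_{i+1})},\qquad
\mu_i:=1+\frac{g(C)g(H_i)}{g(E_i)g(E_{i+1})}.
\]
Then $g(C)g(Q_i)/g(E_i)=\Phi_i(y)$, where
\begin{equation}\label{eq:Phi}
\Phi_i(y):=y_i+\eps_iy_{i+1}+\mu_i\,\frac{y_{i+1}y_{i+3}}{y_{i+2}}.
\end{equation}
The tropical form of this identity holds for every TP-function.
\end{lemma}
\begin{proof}
Write $X$ in place of $g(X)$. We have
\begin{align*}
Y_{i+2}Y'_{i+2}&=E_iE_{i+1}+CH_i,\\
Z_iE_{i+1}&=CG_i+Y'_{i+2}Y_{i+3},\\
CQ_i&=E_iY_i+Z_iY_{i+1}.
\end{align*}
These twelve equalities are instances of~\eqref{eq:P4}. The base set and the
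four added elements are listed below, with one row for each formula and one
column for each $i$:
\[
\begin{array}{cccc}
(12;3568)&(25;1346)&(56;1247)&(16;2578)\\
(12;3456)&(56;1234)&(56;1278)&(12;5678)\\
(16;2458)&(15;2368)&(25;1468)&(15;2467)
\end{array}
\]
Substitute $Y'_{i+2}$ from the first formula into the second, and $Z_i$ from
the second into the third. This gives the identity. No subtraction is used, so
the computation is valid tropically as well.
\end{proof}

Now let $B$ be any domain in Theorem~A. Embed $\Delta^4_8$ in $B$ by
$X\mapsto X\cup\{9,\ldots,m+4\}$ if $B=\Delta^m_n$, and by $X\mapsto X-\{8\}$
if $B=2^{[n]}$. Both embeddings preserve weak separation, and they send each
relation~\eqref{eq:P4} to a relation~\eqref{eq:P3} or~\eqref{eq:P4}. We keep
the same names for the images.

By Lemma~\ref{lm:ws} and~\eqref{eq:ws}, $\Cscr$ is contained in a semi-normal
basis $\Cscr'$ of $B$. Define
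\begin{equation}\label{eq:B}
\Bscr:=(\Cscr'-\{Y_1,\ldots,Y_4\})\cup\{Q_1,\ldots,Q_4\}.
\end{equation}
No $Q_i$ lies in $\Cscr'$, since its value is determined by the values on
$\Cscr$. For $B=\Delta^4_8$, the semi-normal bases have 17 members, so
$\Cscr'=\Cscr$ and $\Bscr=\Wscr$.

The values on $\Cscr'$ are free coordinates for positive Pl\"ucker functions.
Fixing the values on $\Cscr'\cap\Bscr$ fixes the numbers $\eps_i>0$ and
$\mu_i>1$. By Lemma~\ref{lm:formula}, $\Bscr$ is a positive basis provided that
$\Phi=(\Phi_1,\ldots,\Phi_4)$ is always a bijection of $\Rset^4_{>0}$.

\section{Bijectivity in the positive case}\label{sec:bij}

\begin{prop}\label{pr:diffeo}
If all $\eps_i>0$ and all $\mu_i\ge1$, then $\Phi$ is a diffeomorphism of
$\Rset^4_{>0}$ onto itself.
\end{prop}
\begin{proof}
A proper local diffeomorphism of $\Rset^4_{>0}$ to itself is a covering, and
hence a diffeomorphism (Hadamard's theorem). We verify the two hypotheses. Put
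$z_i:=y_{i+1}y_{i+3}/(y_iy_{i+2})$. Then
\[
z_{i+1}=1/z_i\qquad\mbox{and}\qquad \Phi_i=y_i(1+\mu_iz_i)+\eps_iy_{i+1}.
\]

\noindent{\bf Claim 1.} {\em The Jacobian of $\Phi$ is negative everywhere.}

\smallskip
Put $A_i:=y_i(1+\mu_iz_i)$, $\theta_i:=\eps_iy_{i+1}/A_i$ and
$\eta_i:=\mu_iz_i/(1+\mu_iz_i)$. Since
$y_j\,\partial z_i/\partial y_j=-(-1)^{i+j}z_i$, we have
\[
(-1)^{i+j}\,\frac{y_j}{A_i}\,\frac{\partial\Phi_i}{\partial y_j}
=\delta_{ij}-\theta_i\delta_{i+1,j}-\eta_i .
\]
So the Jacobian has the sign of $D:=\det(I-\Theta-\eta{\bf1}^{\top})$, where
$\Theta$ has entries $\theta_i$ in positions $(i,i+1)$ and zeros elsewhere. We
have $\Theta^4=\theta_1\theta_2\theta_3\theta_4I$ and
$\det(I-\Theta)=1-\theta_1\theta_2\theta_3\theta_4$. Therefore the adjugate of
$I-\Theta$ is $I+\Theta+\Theta^2+\Theta^3$. The formula for the determinant of
a rank one perturbation gives
\[
D=1-\theta_1\theta_2\theta_3\theta_4
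 -{\bf1}^{\top}(I+\Theta+\Theta^2+\Theta^3)\,\eta
 \;\le\;1-(\eta_1+\eta_2+\eta_3+\eta_4).
\]
Now $\mu_i\ge1$ implies $\eta_i\ge z_i/(1+z_i)$. As $z_{i+1}=1/z_i$, it follows
that $\eta_i+\eta_{i+1}\ge1$. Hence $D\le-1$.

\smallskip
\noindent{\bf Claim 2.} {\em $\Phi$ is proper.}

\smallskip
Take a sequence of points $y$ along which all $\Phi_i(y)$ converge to positive
numbers. Since $y_i\le\Phi_i(y)$, we may pass to a subsequence on which each
$y_i$ has a finite limit $\bar y_i\ge0$ and $z_1$ has a limit in $[0,\infty]$.
We have to show that all $\bar y_i$ are positive.

Suppose that $z_i\to\infty$ for some $i$. The products $y_iz_i\le\Phi_i$ and
$y_{i+2}z_i\le\Phi_{i+2}$ are bounded, so $\bar y_i=\bar y_{i+2}=0$. Also
$z_{i+1}=z_{i+3}\to0$. Hence $\Phi_{i+1}\to\bar y_{i+1}$ and
$\Phi_{i+3}\to\bar y_{i+3}$, and these two limits are positive. But then
$\Phi_i\ge y_{i+1}y_{i+3}/y_{i+2}\to\infty$, a contradiction.

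So all $z_i$ have finite positive limits. If $\bar y_i=\bar y_{i+1}=0$ for some
$i$, then $\Phi_i\to0$, which is excluded. Thus $\bar y_i=0$ would imply
$\bar y_{i+1},\bar y_{i+3}>0$, and then $z_i\to\infty$. This proves the claim
and the proposition.
\end{proof}

Therefore the collection~\eqref{eq:B} is a positive basis. It is not weakly
separated, so it is wild by~\eqref{eq:ws}. This completes the proof of
Theorem~A.

Let us also verify the example in the Introduction. Prescribe the value 2 on
$Q_1,Q_3$ and the value 1 on the rest of $\Bscr$. Then $\eps_i=1$ and $\mu_i=2$,
and the system $\Phi(y)=(2,1,2,1)$ is invariant under $i\mapsto i+2$. Its unique
solution thus has the form $(s,\rho s,s,\rho s)$, where
\[
s(1+\rho+2\rho^2)=2,\qquad s(1+\rho+2/\rho)=1.
\]
So $\rho=g(Y_2)/g(Y_1)$ satisfies $2\rho^3-\rho^2-\rho-4=0$, and this equation
has no rational root. This shows the wildness again, since rational values on a
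semi-normal basis have a rational extension.

\section{The tropical limit}\label{sec:trop}

In this section we prove Theorem~B. We approximate a maximum by the logarithm
of a sum of exponentials. This device is standard, and similar smoothings are
used for linear complementarity problems, see~\cite{CH}.

Identify the TP-functions on $B$ with their restrictions to $\Cscr'$. The
restriction to $\Bscr$ becomes a piecewise linear map
$\pi:\Rset^{\Cscr'}\to\Rset^{\Bscr}$ that preserves the coordinates in
$\Cscr'\cap\Bscr$. Fix these coordinates. By Lemma~\ref{lm:formula}, $\pi$ acts
on the other four, up to a translation, by the map $\Psi$ with components
\[
\Psi_i(y)=\max\{y_i,\ \eps_i+y_{i+1},\ \mu_i+y_{i+1}+y_{i+3}-y_{i+2}\}.
\]
Here $\eps_i\in\Rset$ and $\mu_i\ge0$ are given by the tropical forms of the
expressions in that lemma. For $t>0$, define $\Psi^t$ by replacing each
$\max\{\alpha,\beta,\gamma\}$ with
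$t^{-1}\log(e^{t\alpha}+e^{t\beta}+e^{t\gamma})$. Then
\begin{equation}\label{eq:approx}
0\le\Psi_i^t-\Psi_i\le t^{-1}\log3 .
\end{equation}
Proposition~\ref{pr:diffeo}, applied with the parameters $e^{t\eps_i}$ and
$e^{t\mu_i}\ge1$, shows that $\Psi^t$ is a homeomorphism of $\Rset^4$. In
particular $\Psi^1$ is proper, and so is $\Psi$ by~\eqref{eq:approx}.

Given $q\in\Rset^4$, let $\Psi^t(y^t)=q$. Then $\Psi(y^t)\to q$ as
$t\to\infty$. By properness the points $y^t$ have a limit point $y$, and
$\Psi(y)=q$. So $\pi$ is surjective.

Subdivide $\Rset^{\Cscr'}$ into finitely many relatively open polyhedral cones
on which $\pi$ is linear. Those of their images that are not full-dimensional
lie in finitely many hyperplanes. Suppose that a vector outside these
hyperplanes has two preimages. They give points $y\ne y'$ with
$\Psi(y)=\Psi(y')=q$, and $\Psi$ is an invertible affine map on each of two
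small disjoint closed balls around them. By~\eqref{eq:approx} and Brouwer's
theorem, for large $t$ the map $\Psi^t$ takes the value $q$ in both balls. This
contradicts the injectivity of $\Psi^t$, and Theorem~B follows.

\medskip\noindent
{\bf Remark 1.} The map $\pi$ is not injective. Prescribe the value 1 on
$G_1,G_3$ and the value 0 on the rest of $\Cscr'\cap\Bscr$. Then
$\eps=(1,0,1,0)$ and $\mu=0$, and $\Psi(s,0,s,0)=(1,0,1,0)$ for all
$s\in[-1,0]$. The terms responsible for this disappear when all $G_i$ get the
value $-\infty$. This leads to the next section.

\section{Bases on positroids}\label{sec:pos}

In this section we prove Theorem~C. We first describe the TP-functions on
$M_m$, then give a criterion for a class of subsets to be bases, and finally
encode a graph problem in this criterion.

\subsection{The positroids and their TP-functions}

Let $m\ge4$. Divide $[2m]$ into the {\em pairs} $\{2s-1,2s\}$, numbered by $s$
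modulo $m$. Let $e_1,\ldots,e_m$ be a basis of $\Rset^m$ with determinant
$\delta>0$, and put $e_{m+1}:=(-1)^{m-1}e_1$, so that $e_2,\ldots,e_{m+1}$ has
determinant $\delta$ too. For positive $x_s,p_s,w_s$, consider the matrix with
columns
\begin{equation}\label{eq:cols}
v_{2s-1}=x_se_s+e_{s+1},\qquad v_{2s}=p_se_s+\frac{p_s+w_s}{x_s}\,e_{s+1}
\qquad(s\in[m]).
\end{equation}
Note that $v_{2s-1}\wedge v_{2s}=w_s\,e_s\wedge e_{s+1}$. Let $M_m$ be the set
of its nonzero maximal minors.

These minors are found by expanding the wedge product. For $S\subseteq[m]$, put
$\bar S:=[m]-S$ and $T(S):=\{2s-1\colon s\in S\}\cup\{2s\colon s\in\bar S\}$.
The minor on $T(S)$ equals
\begin{equation}\label{eq:trans}
\delta\Big(\prod_{s\in S}x_s\prod_{s\in\bar S}p_s
 +\prod_{s\in\bar S}\frac{p_s+w_s}{x_s}\Big).
\end{equation}
Any other $m$-set contains some pairs ({\em full} ones) and misses some pairs
({\em empty} ones). Its minor is zero unless the full and empty pairs alternate
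around the circle. If they do, the minor is the product of $\delta$, the
numbers $w_s$ for the full pairs, and one coefficient of each remaining column.
For a column in pair $s$, this is its coefficient at $e_{s+1}$ if the nearest
preceding full or empty pair is full, and at $e_s$ otherwise. So $M_m$ is a
positroid, and $M_4$ is as stated in Theorem~C.

We single out the following sets. In each pair not mentioned, the odd element
is taken.
\begin{equation}\label{eq:sets}
\begin{array}{c|c|c|c|c}
\mbox{set}&\mbox{full pairs}&\mbox{empty pairs}&\mbox{even element}&\mbox{minor}\\
\hline
N_s&s&s-1&&\delta w_s\\
P_s&s+1&s-1&2s&\delta p_sw_{s+1}\\
X_s&s+1&s-1&&\delta x_sw_{s+1}\\
C&1,\ 3&2,\ m&&\delta w_1w_3
\end{array}
\end{equation}

\begin{lemma}\label{lm:param}
The tropical forms of the above expressions give a bijection between the
parameter vectors $(\delta,w,p,x)\in\Rset^{3m+1}$ and the TP-functions on
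$M_m$.
\end{lemma}
\begin{proof}
We use a theorem of Arkani-Hamed, Lam and Spradlin~\cite[Theorem~1.3]{ALS}.
Consider the matrices over the field of real Puiseux series whose maximal
minors are positive on a positroid $M$ and zero outside $M$. The theorem says
that the TP-functions on $M$ form the closure of the set of vectors of negated
valuations of these minors.

Take such a matrix for $M_m$, and let $L_s$ be the plane spanned by its $s$th
pair of columns. The ranks of all sets of columns are the same as
in~\eqref{eq:cols}. Hence $L_{s-1}\cap L_s$ is a line, $L_{s-1}\cap L_{s+1}=0$,
and $v_{2s-1}$ lies in neither $L_{s-1}$ nor $L_{s+1}$. Choose $e_s$ spanning
$L_{s-1}\cap L_s$. Then $e_s,e_{s+1}$ span $L_s$, so $e_1,\ldots,e_m$ is a
basis. After rescaling this basis, the matrix has the form~\eqref{eq:cols}.
By~\eqref{eq:sets}, all parameters are Laurent monomials in positive minors, so
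they are positive. The minors are subtraction-free in the parameters, so their
negated valuations are given by the tropical formulas. All rational parameter
vectors arise in this way.

Finally, \eqref{eq:sets} recovers the tropical parameters as linear functions
of the values. So the map from $\Rset^{3m+1}$ is injective and has a closed
image.
\end{proof}

From now on the parameters are tropical, and $x(S)$ stands for
$\sum_{s\in S}x_s$. Put $\lambda_s:=\max\{0,w_s-p_s\}$. Then~\eqref{eq:trans}
becomes
\begin{equation}\label{eq:ttrans}
f(T(S))=\delta+p(\bar S)+x(S)+\max\{0,\ \lambda(\bar S)-x([m])\}.
\end{equation}

\subsection{A criterion for bases}

By a {\em frame} we mean a collection of $2m+1$ members of $M_m$ whose values
are independent linear forms in $\delta,w,p$. For example, $C$ and all
$N_s,P_s$ form a frame.

Let $F\subseteq[m]$ be nonempty, and let $S_j\subseteq[m]$ ($j\in F$) be sets
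such that the incidence vectors of $S_j\cap F$ form a basis of $\Rset^F$.
Define the numbers $\kappa_j$ by
\begin{equation}\label{eq:kappa}
\sum(\kappa_j\colon s\in S_j)=1\qquad\mbox{for each }s\in F.
\end{equation}

\begin{prop}\label{pr:crit}
Let $\Bscr$ consist of a frame, the sets $X_s$ for $s\notin F$, and the sets
$T(S_j)$ for $j\in F$. Then $\Bscr$ is a TP-basis for $M_m$ if and only if
\begin{equation}\label{eq:crit}
\sum(\kappa_j\colon\lambda(S_j)<t)<1\qquad
\mbox{for all }\lambda\in\Rset^m_{\ge0}\mbox{ and }t\in\Rset.
\end{equation}
\end{prop}
\begin{proof}
Prescribing the values on the frame and on the sets $X_s$ amounts to
prescribing $\delta,w,p$ and the $x_s$ with $s\notin F$. Every nonnegative
vector $\lambda$ arises in this way. By~\eqref{eq:ttrans}, the remaining values
give equations
\[
x(S_j)+\max\{0,\lambda(\bar S_j)-\xi\}=q_j\quad(j\in F),\qquad
\mbox{where }\xi=x([m]),
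\]
with arbitrary right hand sides. By~\eqref{eq:kappa},
$\sum\kappa_jx(S_j)=x([m])+c$, where $c$ depends only on the $x_s$ with
$s\notin F$. So each solution satisfies
\[
\varphi(\xi):=\xi+\sum\kappa_j\max\{0,\lambda(\bar S_j)-\xi\}
=\sum\kappa_jq_j-c .
\]
Conversely, given a root $\xi$ of this equation, the previous equations are
linear in $(x_s)_{s\in F}$ and have a unique solution. Adding them with the
coefficients $\kappa_j$ shows that this solution has $x([m])=\xi$.

Thus $\Bscr$ is a basis if and only if $\varphi:\Rset\to\Rset$ is bijective for
every $\lambda$. The function $\varphi$ is piecewise linear and has slope 1 for
large $\xi$, so it is bijective exactly when all its slopes are positive. Its
right derivative at $\xi$ is $1-\sum(\kappa_j\colon\lambda(S_j)<t)$, where
$t=\lambda([m])-\xi$.
\end{proof}

We can now prove part (i) of Theorem~C. For $m=4$ we have
\[
\begin{array}{ll}
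f(1235)=\delta+w_1,& f(1567)=\delta+w_3,\\
f(1238)=\delta+w_1+p_4,& f(4567)=\delta+w_3+p_2,\\
f(1268)=\delta+w_1+p_3+p_4,\qquad& f(2456)=\delta+w_3+p_1+p_2,\\
f(1678)=\delta+w_4+p_3,& f(2345)=\delta+w_2+p_1,
\end{array}
\]
and $f(1256)=\delta+w_1+w_3$. So these nine sets form a frame. The other
members of $\Wscr\cap M_4$ are $Q_j=T(S_j)$, where
\[
S_1=\{1\},\qquad S_2=\{1,2,3\},\qquad S_3=\{3\},\qquad S_4=\{1,3,4\}.
\]
Here $F=[4]$ and $\kappa=(-1,1,-1,1)$. Each of $S_2,S_4$ contains both $S_1$
and $S_3$. So if the sum in~\eqref{eq:crit} has a positive term, it has both
negative terms. The sum is therefore at most 0, and $\Wscr\cap M_4$ is a
TP-basis.

This basis contains the non-separated pair $1256,1457$. Next, take $\delta=0$,
$p=0$ and all $w_s=1$. Then $c=0$, and $\varphi(\xi)=3\xi-6$ for $1\le\xi\le3$.
The integer data $q=(1,0,1,0)$ give $\xi=4/3$. Hence some value $f(X_s)=x_s+1$
is not an integer.

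\subsection{Hardness of recognition}

We reduce from the NP-complete problem of deciding whether a graph $(V,E)$ has
a stable set of size $K$. There is always a stable set of size at least
$|V|-|E|$. So we may assume that $|V|\ge4$ and
$\max\{1,|V|-|E|\}\le K\le|V|$.

Let $F$ consist of the vertices $u\in V$, two copies $d=e',e''$ of each edge
$e$, and one more element $o$. For each copy $d$ of an edge $uv$, take two
further elements $d_u,d_v$ outside $F$. Identify the set of all these elements
with $[m]$, and define
\begin{align*}
S_u&:=\{u,o\}\cup\{d,d_u\colon d\mbox{ is a copy of an edge at }u\},\\
S_d&:=\{d,d_u,d_v\}\quad\mbox{for a copy $d$ of }uv,\\
S_o&:=\{o\}.
\end{align*}
Then add $o$ to exactly $|V|-K$ of the sets $S_d$. The
system~\eqref{eq:kappa} is triangular with unit diagonal, and it gives
\[
\kappa_u=1,\qquad \kappa_d=-1,\qquad \kappa_o=1-|V|+(|V|-K)=1-K .
\]

\noindent{\bf Claim.} {\em Condition~\eqref{eq:crit} fails if and only if the
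graph has a stable set of size $K$.}

\begin{proof}[Proof of the Claim]
Let $U$ be a stable set of size $K$. Take $\lambda=0$ on
$\bigcup_{u\in U}S_u$ and $\lambda=1$ elsewhere, and let $t=1$. The sets with
$\lambda(S_j)<t$ are exactly $S_o$ and the $S_u$ for $u\in U$. The sum
in~\eqref{eq:crit} is $K+(1-K)=1$.

Conversely, suppose that the sum is at least 1 for some $\lambda,t$. Then
$U:=\{u\in V\colon\lambda(S_u)<t\}$ is nonempty, and hence $\lambda(S_o)<t$.
Let $h$ be the number of edges with both ends in $U$. For such an edge $e=uv$,
counting the occurrences of each element gives
\[
\lambda(S_{e'})+\lambda(S_{e''})\le\lambda(S_u)+\lambda(S_v)<2t .
\]
So at least one of $e',e''$ contributes $-1$ to the sum. It follows that
$1\le|U|-h+(1-K)$, that is, $|U|-h\ge K$. Deleting one end of each of the $h$
edges leaves a stable set of size at least $K$.
\end{proof}

By Proposition~\ref{pr:crit}, recognizing TP-bases is coNP-hard. By
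Lemma~\ref{lm:param}, all TP-bases for $M_m$ have $3m+1$ members, and so does
the collection just constructed. Hence it is contained in a basis only if it is
a basis. This completes the proof of Theorem~C.

\section{Bases for the octahedron recurrence}\label{sec:oct}

In this section we prove Theorem~D. We cut the domain into plane layers and
reduce the problem in each layer to one about polygons.

\subsection{Polygons}

Regard $\Delta^2_n$ as the set of sides and diagonals of an $n$-gon.
By~\eqref{eq:ws}, each triangulation, taken with the sides, is a TP-basis.

\begin{lemma}\label{lm:polygon}
For $n\ge3$, every TP-basis $\Bscr$ for $\Delta^2_n$ is a triangulation.
\end{lemma}
\begin{proof}
The case $n=3$ is trivial, so let $n\ge4$. The function equal to $-1$ on one
side and to 0 elsewhere is a TP-function. Hence $\Bscr$ contains all sides. Let
$f$ be the TP-function equal to 0 on the sides and to $-1$ on the diagonals in
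$\Bscr$. Choose $v\in[n-1]$ with $f(v,n)$ maximum; then $f(v,n)\ge f(1,n)=0$.
For $v+1<u<n$, the relation for $v<u-1<u<n$ gives
\[
f(v,u)+f(u-1,n)\ge f(v,n)+f(u-1,u)=f(v,n),
\]
whence $f(v,u)\ge0$. For $u<v-1$, the relation for $u<u+1<v<n$ gives the same
conclusion. So no diagonal in $\Bscr$ is incident to $v$.

Using a triangulation with no diagonal at $v$, we see that a TP-function is
freely specified by its values on the two sides at $v$ and a TP-function on the
polygon without $v$. Therefore, deleting these two sides from $\Bscr$ leaves a
basis for the smaller polygon, and induction applies.
\end{proof}

\subsection{Layers and mutations}

Adding the coordinate $x_4=m'-x_1-x_2-x_3$ turns a truncated box in $\Zset^3$
into a slice in $\Zset^4$, and~\eqref{eq:P3} into~\eqref{eq:P4}. So let $B$ be
a slice in $\Zset^4$. Its relations are
\begin{equation}\label{eq:oct}
f(z13)+f(z24)=\max\{f(z12)+f(z34),\ f(z14)+f(z23)\}.
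\end{equation}
Put $\tau:=(1,-1,1,-1)$, call $x_1+x_3$ the {\em height} of $x$, and let
$\Bscr_0:=\{x\in B\colon x-\tau\notin B\}$. The points of $B-\Bscr_0$ are
exactly those that occur as $z13$ in~\eqref{eq:oct}. Each of them occurs so in
one relation, and the other five points of that relation have smaller heights.
Hence $\Bscr_0$ is a TP-basis. The restriction maps are piecewise linear, so
every TP-basis has $|\Bscr_0|$ members.

Fix a TP-basis $\Bscr$. It suffices to connect $\Bscr$ to $\Bscr_0$ by
mutations, since this then applies to the standard basis too.

In the coordinates $(x_1,x_3)$, each nonempty {\em layer}
$R_r:=\{x\in B\colon x_1+x_2=r\}$ is a rectangle. We translate it to
$[p]\times[q]$. Its lines in direction $\tau$ are the lines
$\alpha-\beta={\rm const}$, and $\Bscr_0\cap R_r$ is the union of its first row
and first column.

\begin{lemma}\label{lm:layer}
The set $\Bscr\cap R_r$ is a path from $(p,1)$ to $(1,q)$ with steps $(-1,0)$
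and $(0,1)$.
\end{lemma}
\begin{proof}
Consider the functions $h$ on $R_r$ that satisfy
\begin{equation}\label{eq:frieze}
h(\alpha,\beta)+h(\alpha+1,\beta+1)
=\max\{0,\ h(\alpha+1,\beta)+h(\alpha,\beta+1)\}
\end{equation}
on each unit square. They are freely specified by their values on
$\Bscr_0\cap R_r$. Given such an $h$ and a number $N\ge\max\{0,\max h\}$, put
\[
f:=h\ \mbox{ on }R_r,\qquad f:=-N\binom{|s-r|}{2}\ \mbox{ on }R_s\quad(s\ne r).
\]
We check that $f$ is a TP-function. In~\eqref{eq:oct}, the points
$z13,z24,z14,z23$ form a unit square in some $R_s$, while $z12\in R_{s+1}$ and
$z34\in R_{s-1}$. For $s=r$ the relation is~\eqref{eq:frieze}. For $s\ne r$ the
left hand side equals $f(z14)+f(z23)$. It exceeds $f(z12)+f(z34)$ by $N$ if
$|s-r|\ge2$, and by at least $N-\max h\ge0$ if $|s-r|=1$.

Two solutions of~\eqref{eq:frieze} that agree on $\Bscr\cap R_r$ give, with a
common $N$, two TP-functions that agree on $\Bscr$. So the restriction of
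solutions to $\Bscr\cap R_r$ is injective, and
$|\Bscr\cap R_r|\ge|\Bscr_0\cap R_r|$. Summing over $r$ shows that equality
holds in each layer. By invariance of domain, the image of the restriction is
open. It is also a cone containing 0, so the restriction is bijective.

We may assume $p+q\ge3$. Take a polygon whose vertices are the rows
$1,\ldots,p$ followed by the columns $1,\ldots,q$. The points of $R_r$ become
the segments joining a row to a column. Let $\Sigma$ be the set of sides that
join two rows or two columns. A TP-function on the polygon that vanishes on
$\Sigma$ restricts to a solution of~\eqref{eq:frieze}. Each solution arises
exactly once, because $\Sigma\cup(\Bscr_0\cap R_r)$ is a triangulation.
Moreover, adding a function $\{u,v\}\mapsto\omega_u+\omega_v$ preserves the
TP-relations. Since $\Sigma$ is a union of two disjoint paths, such functions
take arbitrary values on $\Sigma$.

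It follows that $\Sigma\cup(\Bscr\cap R_r)$ is a TP-basis for the polygon. By
Lemma~\ref{lm:polygon} it is a triangulation, which is the assertion of the
lemma.
\end{proof}

Thus $\Bscr$ meets each line of $B$ in direction $\tau$ exactly once, and its
points on consecutive lines of a layer are neighbors in that layer. The cyclic
shift of coordinates preserves~\eqref{eq:oct} and sends $\tau$ to $-\tau$. So
the same holds for the layers $x_2+x_3={\rm const}$.

Suppose that $\Bscr\ne\Bscr_0$, and choose a point $x=z13$ of maximum height in
$\Bscr-\Bscr_0$. Let $y$ be one of $z14,z23,z12,z34$. The lines through $x$ and
$y$ are consecutive in a layer of the first kind if $y=z14,z23$, and of the
second kind if $y=z12,z34$. The only neighbors of $x$ on the line through $y$
are $y$ and $y+\tau$, so one of these is in $\Bscr$. The point $y+\tau$ is not
in $\Bscr_0$ and is higher than $x$. Hence $y\in\Bscr$.

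So we can make the mutation that replaces $z13$ by $z24$. It gives a TP-basis
with a smaller sum of heights. Repeating this step, we reach $\Bscr_0$, and
Theorem~D is proved.

\begin{thebibliography}{99}\small

\bibitem{ALS} N.~Arkani-Hamed, T.~Lam and M.~Spradlin, Positive configuration
space, {\sl Comm. Math. Phys.} {\bf384} (2021) 909--954.

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Parametrizations of
canonical bases and totally positive matrices, {\sl Adv. Math.} {\bf122} (1996)
49--149.

\bibitem{CH} B.~Chen and P.T.~Harker, A non-interior-point continuation method
for linear complementarity problems, {\sl SIAM J. Matrix Anal. Appl.} {\bf14}
(1993) 1168--1190.

\bibitem{DKK1} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, On bases of
tropical Pl\"ucker functions, arXiv preprint, December 2007.

\bibitem{DKK2} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, Pl\"ucker
environments, wiring and tiling diagrams, and weakly separated set-systems,
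{\sl Adv. Math.} {\bf224} (2010) 1--44.

\bibitem{DKK3} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, On maximal weakly
separated set-systems, {\sl J. Algebraic Combin.} {\bf32} (2010) 497--531.

\bibitem{DF} P.~Di Francesco, T-systems, networks and dimers, arXiv:1307.0095.

\bibitem{FZ1} S.~Fomin and A.~Zelevinsky, Double Bruhat cells and total
positivity, {\sl J. Amer. Math. Soc.} {\bf12} (1999) 335--380.

\bibitem{FZ2} S.~Fomin and A.~Zelevinsky, Total positivity: tests and
parametrizations, {\sl Math. Intelligencer} {\bf22} (2000) 23--33.

\bibitem{LZ} B.~Leclerc and A.~Zelevinsky, Quasicommuting families of quantum
Pl\"ucker coordinates, {\sl Amer. Math. Soc. Transl., Ser.~2} {\bf181} (1998)
85--108.

\bibitem{OPS} S.~Oh, A.~Postnikov and D.E.~Speyer, Weak separation and plabic
graphs, {\sl Proc. London Math. Soc.} {\bf110} (2015) 721--754.

\bibitem{Po} A.~Postnikov, Total positivity, Grassmannians, and networks,
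arXiv:math/0609764.

\bibitem{Sc} J.S.~Scott, Grassmannians and cluster algebras, {\sl Proc. London
Math. Soc.} {\bf92} (2006) 345--380.

\bibitem{Sp} D.E.~Speyer, Perfect matchings and the octahedron recurrence,
{\sl J. Algebraic Combin.} {\bf25} (2007) 309--348.

\end{thebibliography}

\end{document}
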